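# A short proof of the phase diagram for monotonicity testing on DAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshida determined, up to a factor $n^{o(1)}$, the non-adaptive query complexity of testing monotonicity of real-valued functions on $n$-vertex DAGs whose transitive reduction and closure have prescribed sizes. We give a short, self-contained proof of the whole theorem. All three upper bounds follow from one greedy lemma. All three lower bounds follow from one graph, defined by random lattice points on a sphere. The lower bound also comes out stronger: it holds for every $\varepsilon<1/2$ and every large $n$, and in one of the three regimes it is tight up to a constant factor.

## 1. Introduction

### The problem

Let $G$ be a directed acyclic graph (DAG) on a set $V$ of $n$ vertices. Write $x\preceq y$ if $G$ has a directed path, possibly of length zero, from $x$ to $y$. If also $x\ne y$, call $(x,y)$ a *comparable pair*. The *cover edges* are the edges of the transitive reduction, so every comparable pair is joined by a path of cover edges. Let $m$ be the number of cover edges and $\ell$ the number of comparable pairs.

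A *violation* of $f:V\to\mathbb R$ is a comparable pair $(x,y)$ with $f(x)>f(y)$. A function with no violations is *monotone*. Let $\operatorname{dist}(f)$ be the least number of values that must be changed to make $f$ monotone. Call $f$ *$\varepsilon$-far* if $\operatorname{dist}(f)>\varepsilon n$.

An *$\varepsilon$-tester* is a randomized algorithm that knows $G$ and queries values of $f$. It must accept monotone functions and reject $\varepsilon$-far functions, each with probability at least $2/3$. It is *non-adaptive* if it chooses all its queries in advance, and *one-sided* if it always accepts monotone functions.

We write $[j]=\{1,\dots,j\}$. Logarithms are to base 2.

### Previous results

Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and Samorodnitsky [4] gave a non-adaptive one-sided tester with $O(\sqrt{n/\varepsilon})$ queries. They also proved a non-adaptive lower bound of $n^{\Omega(1/\log\log n)}$. Yoshida [7] gave testers with $O(m^{1/3}/\varepsilon^{2/3})$ and $O(\sqrt{m\ell}/(\varepsilon n))$ queries, and proved that the best of the three bounds is essentially optimal.

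**Theorem 1** (Yoshida [7, Theorem 1.1]). *Fix $1\le c\le d\le 2$ and let*
$$u=\min\Big\{\frac12,\ \frac c3,\ \frac{c+d}2-1\Big\}.$$

*(i) For every fixed $\varepsilon\in(0,1)$, every family of DAGs with $m=n^{c+o(1)}$ and $\ell=n^{d+o(1)}$ has a non-adaptive one-sided $\varepsilon$-tester making $O_\varepsilon(n^{u+o(1)})$ queries.*

*(ii) For every sufficiently small fixed $\varepsilon>0$, there is such a family on which every non-adaptive $\varepsilon$-tester, even with two-sided error, needs $n^{u-o(1)}$ queries.*

To my knowledge, the proof in [7] is the only previous one.

### What is new

The contribution of this paper is a simpler proof. We prove the following two statements from scratch. They immediately imply parts (i) and (ii), respectively.

**Theorem 2.** *For every DAG and every $\varepsilon\in(0,1)$, there is a non-adaptive one-sided $\varepsilon$-tester whose number of queries is*
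$$O\Big(\min\Big\{\sqrt{\frac n\varepsilon},\ \frac{m^{1/3}}{\varepsilon^{2/3}},\ \frac{\sqrt{m\ell}}{\varepsilon n}\Big\}\Big).$$

**Theorem 3.** *Fix $1\le c\le d\le2$ and $\varepsilon\in(0,1/2)$. For every sufficiently large $n$, there is an $n$-vertex DAG with $m=\Theta(n^c)$ and $\ell=\Theta(n^d)$ on which every non-adaptive $\varepsilon$-tester, even with two-sided error, needs $n^{u-o(1)}$ queries. If $c+3d<6$, the bound improves to $\Omega(n^u)$. The implied constants depend only on $c,d,\varepsilon$.*

The bounds in Theorem 2 are those of [4, 7]. Theorem 3 strengthens Theorem 1(ii). In particular, for $c+3d<6$ it matches Theorem 2 up to a constant factor, whereas the corresponding bound in [7, §5.4] loses a factor $\log n$. As in Theorem 1, our lower bound treats $\varepsilon$ as fixed. We do not pursue the dependence on $\varepsilon$ recorded in the auxiliary lower bounds of [7].

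There are four simplifications.

1. **One greedy lemma gives all the upper bounds.** The proof in [7, §3] obtains a matching from the theorems of Dilworth and Kőnig, sorts it into buckets, and splits the buckets at medians. It then uses Cauchy–Schwarz and de-Poissonization, and quotes the $\sqrt{n/\varepsilon}$ bound from [4]. Lemma 4 below directly gives disjoint violating rectangles of equal size, which makes all these steps unnecessary.

2. **The hard graph is a random sample from a sphere.** In [7, §5.2], the shift vectors lie on a scaled paraboloid with randomly perturbed heights. One must check that convexity survives the perturbation, and the density is controlled by two dimension parameters. We sample the shifts from a sphere. Convexity is then automatic, and the number of shifts is a free parameter.

3. **The far function is the monotone function minus 1 on the upper layer.** It is far for every outcome of the randomness. This replaces the cyclically shifted noise and the concentration argument of [7, §4.3]. The theory of positive matchings is not needed.

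4. **One parameter choice covers all $(c,d)$.** This replaces the three regional constructions, the rational approximation of exponents and the diagonal argument of [7, §§5.4–5.5].

### Credit for the ideas

The overall plan is Yoshida's. From [7] we take the combination of samplers and the use of violating rectangles in the upper bound. We also take the outline of the lower bound: make one random shift matching tight, put independent noise on its edges, ensure that small query sets expose few shifts, and then blow up and pad the graph. Hiding a random matching goes back to [4], which uses Ruzsa–Szemerédi graphs [6].

The pigeonhole choice of a sphere is Behrend's [1]. The union bound in Lemma 5 is in the spirit of Erdős and Newman's proof that most sets of integers have no small additive basis [3], and of I. Newman's sampling argument in communication complexity [5]. No result of these papers is used without proof.

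## 2. The upper bound

Fix $f$ and an integer $t\ge1$. A *block* is a pair $(X,Y)$ of $t$-element vertex sets such that every $(x,y)\in X\times Y$ is a violation. Its two *sides* $X$ and $Y$ are necessarily disjoint.

**Lemma 4.** *Let $F$ be the number of cover edges that are violations, and let $K$ be the size of a maximal family of vertex-disjoint blocks. Then*
$$\operatorname{dist}(f)\le 2tK+2(t-1)F.$$

*Proof.* Call a vertex *free* if it lies in none of the $K$ blocks. For each violated cover edge $e=(v,w)$, define two sets:

- $X_e$ consists of the $t-1$ free vertices $x\preceq v$ with the largest values of $f$;
- $Y_e$ consists of the $t-1$ free vertices $y\succeq w$ with the smallest values of $f$.

Break ties arbitrarily, and take all the candidates if there are fewer than $t-1$. Let $S$ consist of the vertices of the $K$ blocks and of all the sets $X_e$ and $Y_e$. Then $|S|\le 2tK+2(t-1)F$.

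Suppose that $(x,y)$ is a violation with $x,y\notin S$. A path of cover edges from $x$ to $y$ contains some violated edge $e$. The vertex $x$ was a candidate for $X_e$ and was not chosen, so $|X_e|=t-1$ and $f\ge f(x)$ on $X_e$. Likewise $|Y_e|=t-1$ and $f\le f(y)$ on $Y_e$. Every vertex of $X_e\cup\{x\}$ reaches every vertex of $Y_e\cup\{y\}$ through $e$. These two sets therefore form a block of free vertices, contradicting maximality.

So there is no violation with both ends outside $S$. We finish with the standard extension argument [2, 4]. Put
$$g(v)=\max\{f(w): w\preceq v,\ w\notin S\},$$
reading an empty maximum as $\min f$. Then $g$ is monotone and agrees with $f$ outside $S$. ∎

**Proof of Theorem 2.** We may assume $m\ge1$, since otherwise every function is monotone. To *sample at rate $p$* means to keep each item independently with probability $\min\{1,p\}$. Such a sample misses any given $j$ items with probability at most $e^{-pj}$.

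One *round* consists of two steps. The version of the second step is fixed in advance.

1. Sample cover edges at rate $(t-1)/(\varepsilon n)$.
2. *Pair version:* sample comparable pairs at rate $1/(\varepsilon nt)$. *Vertex version:* sample vertices at rate $p=1/\sqrt{\varepsilon nt}$.

The round *succeeds* if some violation has both ends among the vertices appearing in its samples.

Let $f$ be $\varepsilon$-far. We claim that a round fails with probability at most $e^{-1/16}$. By Lemma 4, either $(t-1)F>\varepsilon n/4$ or $tK>\varepsilon n/4$. In the first case, step 1 misses all $F$ violated edges with probability at most $e^{-1/4}$.

In the second case, the blocks contain $Kt^2$ distinct violations, and the pair version misses them all with probability at most $e^{-1/4}$. The vertex version hits each of the $2K$ disjoint sides independently, with probability at least $1-e^{-pt}\ge\frac12\min\{1,pt\}$. It succeeds if it hits both sides of some block. Since $K\ge1$ and $tK>\varepsilon n/4$, it fails with probability at most
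$$\exp\Big(-\frac K4\min\Big\{1,\frac t{\varepsilon n}\Big\}\Big)\le e^{-1/16}.$$
This proves the claim.

The tester runs 32 independent rounds, and collects in a set $Q$ all vertices appearing in the samples. If $|Q|>6\,\mathbb E|Q|$, it accepts without making queries. Otherwise it queries $Q$, and rejects exactly when it sees a violation. This tester is non-adaptive and one-sided. By the claim and Markov's inequality, it accepts an $\varepsilon$-far function with probability at most $e^{-2}+1/6<1/3$.

With the cheaper version of step 2, the number of queries is
$$O\Big(\frac{(t-1)m}{\varepsilon n}+\min\Big\{\sqrt{\frac n{\varepsilon t}},\ \frac{\ell}{\varepsilon nt}\Big\}\Big).$$
The choices
$$t=1,\qquad t=\big\lceil \varepsilon^{1/3}n/m^{2/3}\big\rceil,\qquad t=\big\lceil\sqrt{\ell/m}\,\big\rceil$$
give the three stated bounds in order, using $\lceil z\rceil-1\le z\le\lceil z\rceil$. ∎

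## 3. The lower bound

The construction has three positive integer parameters: a number of lattice points $N$, a number of shifts $s$, and a path size $t$. Throughout, $N$ exceeds a sufficiently large absolute constant. Let $\delta\ge(\log N)^{-1/3}$ be a real number, and put
$$q^*=\min\{\delta s/8,\ N^{1/2-\delta}\},\qquad N'=\big(1-2/\sqrt{\log N}\big)N.$$
The query lower bound will be $q^*$, which should be thought of as roughly $\min\{s,\sqrt N\}$.

### 3.1 Random points on a sphere

Write $X-X=\{y-x:x,y\in X\}$.

**Lemma 5.** *For some $k$, there are a set $B\subset\mathbb Z^k$ of $N$ points and vectors $a_1,\dots,a_s\in\mathbb Z^k$, not necessarily distinct, with the following properties.*

*(a) All the $a_i$ have the same Euclidean length.*

*(b) For each $i$, at least $N'$ points $x\in B$ satisfy $x+a_i\in B$.*

*(c) If $X\subseteq B$ and $|X|<q^*$, then $a_i\in X-X$ for fewer than $s/4$ indices $i$.*

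*Proof.* Let $k=\lceil\sqrt{\log N}\,\rceil$, $W=N^{1/k}$ and $P=\lfloor W/k^2\rfloor$. Then $2^{k-2}\le W\le2^k$. Since $N$ is large, we have $W\ge k^2$, and hence $P\ge W/(2k^2)$.

Let $B$ be any set of $N$ lattice points containing the cube $[\lfloor W\rfloor]^k$. For any $a\in[P]^k$, the number of $x\in B$ with $x+a\in B$ is at least
$$(\lfloor W\rfloor-P)^k\ge W^k(1-2/k^2)^k\ge(1-2/k)N\ge N'.$$

The squared lengths of the vectors in $[P]^k$ lie in $[kP^2]$. By pigeonhole, there is a set $A\subseteq[P]^k$ of vectors of equal length with
$$|A|\ge\frac{P^k}{kP^2}\ge\frac{N}{(2k^2)^k\,k\,4^k}=N\,2^{-O(k\log k)}\ge N^{1-\delta}.$$
The last step uses $k\log k=o((\log N)^{2/3})$.

Choose $a_1,\dots,a_s$ independently and uniformly from $A$. Then (a) and (b) hold. For (c), it suffices to consider sets of size $q$, the largest integer below $q^*$. For a fixed such set $X$, each $a_i$ lies in $X-X$ with probability at most $q^2/|A|\le N^{-\delta}$. Summing over sets of indices, the probability that this happens for at least $s/4$ indices is at most
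$$2^sN^{-\delta s/4}\le N^{-\delta s/8}<N^{-q},$$
where we used $N^{\delta/8}\ge2$. There are at most $N^q$ sets $X$, so (c) holds with positive probability. ∎

### 3.2 The hard graph

Fix $B$ and $a_1,\dots,a_s$ as in Lemma 5. Define a DAG $H$ as follows.

- For each $x\in B$, take two directed paths $L_x$ and $R_x$, each with $t$ vertices. All these paths are disjoint.
- Whenever $x,y\in B$ and $y-x\in\{a_1,\dots,a_s\}$, add an edge from the last vertex of $L_x$ to the first vertex of $R_y$.

Thus $H$ has $2Nt$ vertices and at most $2Nt+Ns$ edges. A comparable pair lies either within one path or in two paths joined by an edge. So $H$ has at most $(2N+Ns)t^2$ comparable pairs.

**Lemma 6.** *Let $G$ be an $n$-vertex DAG that is the disjoint union of $H$ and any other DAG. If $N't>\varepsilon n$, then every non-adaptive $\varepsilon$-tester on $G$ needs at least $q^*$ queries.*

*Proof.* Choose $i\in[s]$ uniformly and put $a=a_i$. For each $z\in B\cup(B-a)$, choose $\sigma(z)\in[N]$ independently and uniformly, and put
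$$h(z)=\sigma(z)-N\langle a,z\rangle.$$
Define two random functions, both zero outside $H$, by
$$f^+=\begin{cases}h(x)&\text{on }L_x,\\ h(y-a)&\text{on }R_y,\end{cases}
\qquad\qquad
f^-=\begin{cases}h(x)&\text{on }L_x,\\ h(y-a)-1&\text{on }R_y.\end{cases}$$

*The function $f^+$ is always monotone.* We need only check an edge from $L_x$ to $R_{x+b}$, where $b\in\{a_1,\dots,a_s\}$. Along this edge, $f^+$ increases by
$$N\langle a,a-b\rangle+\sigma(x+b-a)-\sigma(x).$$
If $b=a$, this is zero. If $b\ne a$, then (a) gives $\langle a,a-b\rangle=\frac12\|a-b\|^2>0$. This inner product is an integer, so the increase is at least $N-(N-1)>0$.

*The function $f^-$ is always $\varepsilon$-far.* Suppose $x,x+a\in B$. Then $f^-$ equals $h(x)$ on $L_x$ and $h(x)-1$ on $R_{x+a}$, and every vertex of $L_x$ reaches every vertex of $R_{x+a}$. So a monotone function must differ from $f^-$ on the whole of one of these two paths. By (b), there are at least $N'$ such pairs of paths, and they are disjoint. Hence $\operatorname{dist}(f^-)\ge N't>\varepsilon n$.

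*Few queries cannot distinguish $f^+$ from $f^-$.* Fix a set $Q$ of fewer than $q^*$ vertices. Let $X$ be the set of $x\in B$ such that $Q$ meets $L_x\cup R_x$. Then $|X|<q^*$, so by (c) we have $a\in X-X$ with probability less than $1/4$.

Condition on any $a\notin X-X$. The paths met by $Q$ then evaluate $h$ at pairwise distinct points, because $x=y-a$ is impossible for $x,y\in X$. So under $f^+$, the values on these paths are independent, and each is uniform on an interval of $N$ consecutive integers. The same holds under $f^-$, with some of the intervals shifted by one. Each shift changes the distribution by $1/N$ in total variation, for a total of at most $|Q|/N\le N^{-1/2}$.

Removing the conditioning, the distributions of $f^+|_Q$ and $f^-|_Q$ are at total variation distance at most
$$\tfrac14+N^{-1/2}<\tfrac13.$$

Now take a non-adaptive algorithm making fewer than $q^*$ queries. Fixing its random choices fixes $Q$. Averaging over those choices, its probabilities of accepting $f^+$ and $f^-$ differ by less than $1/3$. For an $\varepsilon$-tester they would differ by at least $2/3-1/3=1/3$. ∎

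### 3.3 Choosing the parameters

**Proof of Theorem 3.** Put $\tau=\max\{0,\,u+1-c\}$, so that $0\le\tau\le u\le1/2$. We have
$$1+u-\tau\le c,\qquad 1+u+\tau\le d,\qquad 2u\le1-\tau.\tag{1}$$
The first inequality holds by the definition of $\tau$. If $\tau=u+1-c$, the other two say that $u\le(c+d)/2-1$ and $u\le c/3$. If $\tau=0$, they say that $u\le d-1$ and $u\le1/2$. All four statements follow from the definition of $u$ and from $c\le d$.

Fix $\beta$ with $\varepsilon<\beta<1/2$, and construct $H$ with
$$s=\lceil n^u\rceil,\qquad t=\lceil n^\tau\rceil,\qquad N=\lfloor\beta n/t\rfloor=\Theta(n^{1-\tau}).$$
We choose $\delta$ at the end. By (1), $H$ has $O(n+Ns)=O(n^c)$ edges and $O(Nst^2)=O(n^d)$ comparable pairs.

It remains to add $r=n-2Nt\ge(1-2\beta)n$ vertices. Let $G$ be the disjoint union of $H$ and the following:

- a complete bipartite graph with $\lfloor r^{c/2}/3\rfloor$ vertices on each side, directed from one side to the other;
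- a directed path with $\lfloor r^{d/2}/3\rfloor$ vertices;
- enough isolated vertices to bring the total to $n$.

The first two pieces use at most $r$ vertices, since $c,d\le2$. The bipartite graph contributes $\Theta(n^c)$ to both $m$ and $\ell$. The path contributes $O(n)$ to $m$ and $\Theta(n^d)$ to $\ell$. Hence $G$ has $m=\Theta(n^c)$ and $\ell=\Theta(n^d)$.

For large $n$ we have $N't=(\beta-o(1))n>\varepsilon n$. By Lemma 6, every non-adaptive $\varepsilon$-tester on $G$ needs at least
$$q^*=\min\{\delta s/8,\ N^{1/2-\delta}\}$$
queries. Here $s\ge n^u$, and $\sqrt N=\Omega(n^u)$ by the third inequality in (1). Taking $\delta=(\log N)^{-1/3}$ gives $q^*\ge n^{u-o(1)}$.

Finally, suppose $c+3d<6$. Then $(c+d)/2-1<c/3<1/2$, so the third inequality in (1) is strict. We may therefore take $\delta$ to be the positive constant $\frac12-\frac{u}{1-\tau}$. Then $N^{1/2-\delta}=\Theta(n^u)$, and so $q^*=\Omega(n^u)$. ∎

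Theorems 2 and 3 together prove Theorem 1.
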